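\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}{Remark}

\begin{document}

\title[Representations of Fuchsian groups]{On the number of representations of Fuchsian groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cocompact oriented Fuchsian group with Euler characteristic $-\mu$ and let $q$ be a prime power. We prove that $|\Hom(\Gamma,\GL_n(q))| \sim c_{q,n}q^{(1+\mu)n^2}$ as $n \to \infty$, where $c_{q,n}$ is periodic in $n$ and is given by a value of a modular form of half-integral weight. This settles a conjecture of Larsen, Taylor and Tiep, and it shows that their assumption that $q$ is prime to the torsion in $\Gamma$ can be dropped. As applications, we count the absolutely irreducible representations of $\Gamma$ over $\F_q$ asymptotically and we find the dimension of $\Hom(\Gamma,\GL_n)$ in every characteristic, once $n$ exceeds an explicit bound.
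\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Gamma$ be a Fuchsian group, which for us will always be cocompact and oriented. Thus
\[
\Gamma = \langle \alpha_1,\beta_1,\ldots,\alpha_g,\beta_g,\gamma_1,\ldots,\gamma_r \mid \gamma_1^{a_1},\ldots,\gamma_r^{a_r},\, [\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\gamma_1\cdots\gamma_r \rangle,
\]
where $a_i \geqs 2$ and
\[
\mu = 2g-2+\sum_{i=1}^r\left(1-\frac{1}{a_i}\right)>0.
\]
Let $A$ be the least common multiple of the $a_i$, with $A=1$ if $r=0$. In \cite{LS}, Liebeck and Shalev use character theory to estimate the number of homomorphisms from $\Gamma$ to a finite group of Lie type when $g \geqs 2$. Groups of smaller genus, and triangle groups above all, call for strong bounds on character values. With the bounds in \cite{BLST}, Liebeck, Shalev and Tiep \cite{LST} obtained estimates for $|\Hom(\Gamma,\GL_n(q))|$ in arbitrary genus, assuming that $q$ is large in terms of $n$ (their upper bound also requires $\mu>2$).

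The opposite regime, where $q$ is fixed and $n$ grows, is studied by Larsen, Taylor and Tiep, who make the following prediction (see \cite[Conjecture 1]{LTT}). Throughout this paper, a \emph{modular form} is a form of integral or half-integral weight on some congruence subgroup, holomorphic on the upper half plane and meromorphic at the cusps.

\begin{conj*}
If $q$ is prime to $A$, then $|\Hom(\Gamma,\GL_n(q))| \sim c_{q,n}q^{(1+\mu)n^2}$ as $n \to \infty$, where $c_{q,n}>0$ is $2A$-periodic in $n$. Moreover, $c_{q,n} = (q-1)q^{e}f(i\log q/2\pi)$ for a rational number $e$ and a modular form $f$ of half-integral weight with integer Fourier coefficients, both periodic in $q$ and in $n$.
\end{conj*}

In \cite{LTT} this is proved for all sufficiently large $q$, provided $\Gamma$ is not one of $31$ triangle groups and one quadrilateral group. As far as we know, the conjecture has remained open both for small fields and for these $32$ groups. We prove it in full, and we also remove the coprimality hypothesis.

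\begin{theorem}\label{t:main}
Let $\Gamma$ be a Fuchsian group and let $q$ be a power of any prime $p$. Write $k_i$ for the $p$-part of $a_i$ and set
\[
e = \frac{2g-1+r}{24}-\sum_{i=1}^r\frac{a_i}{8(k_i+2)}.
\]
There are modular forms $f_{q,n}$ of weight $g-\frac{1}{2}$ with integer Fourier coefficients, depending only on $\Gamma$, $q \bmod A$ and $n \bmod 2A$, such that $c_{q,n} = (q-1)q^{e}f_{q,n}(i\log q/2\pi)$ is positive and
\[
|\Hom(\Gamma,\GL_n(q))| = \left(1+O(q^{-\epsilon n})\right)c_{q,n}\,q^{(1+\mu)n^2}
\]
for all $n \geqs n_0$. Here $\epsilon>0$, $n_0$ and the implied constant depend only on $\Gamma$.
\end{theorem}

We give two applications. In the first, $\eta$ denotes the Dedekind eta function.

\begin{corol}\label{c:irr}
In the notation of Theorem \ref{t:main}, and after adjusting $\epsilon$ and $n_0$, the number of isomorphism classes of absolutely irreducible $\F_q\Gamma$-modules of dimension $n \geqs n_0$ is
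\[
\left(1+O(q^{-\epsilon n})\right)(q-1)^2q^{e-\frac{1}{24}}\cdot\frac{f_{q,n}}{\eta}\!\left(\frac{i\log q}{2\pi}\right)\cdot q^{\mu n^2}.
\]
\end{corol}

For the second, let $K$ be an algebraically closed field. Set $\kappa=-1$ if ${\rm char}\,K \ne 2$, every even $a_i$ divides $n$ and $\sum_{a_i \text{ even}} n/a_i$ is odd. In all other cases, set $\kappa=1$. We write $\{y\}$ for the fractional part of $y$.

\begin{corol}\label{c:dim}
If $n > (12+\sum_i a_i)/2\mu$, then
\[
\dim \Hom(\Gamma,\GL_n(K)) = \kappa+(1+\mu)n^2-\sum_{i=1}^r a_i\left\{\frac{n}{a_i}\right\}\left\{-\frac{n}{a_i}\right\}.
\]
\end{corol}

\begin{remk}\label{r:main}
These statements relate to earlier work as follows.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] The forms $f_{q,n}$ are explicit (see \eqref{e:phi} and Example \ref{e:hurwitz}). For $q$ prime to $A$, the modularity of the main term was discovered in \cite{LTT}, and our contribution is the control of the error term.
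\item[{\rm (b)}] If $p$ divides $A$, then the unipotent parts of the images of the $\gamma_i$ contribute string functions of the affine Lie algebra $A_1^{(1)}$ at level $k_i$. We obtain modularity from theorems of Lepowsky and Primc \cite{LP} and Kac and Peterson \cite{KP}. A link between Jordan blocks of bounded size and series of Rogers--Ramanujan type was found by Fulman \cite{Ful}, and the asymptotic number of involutions in $\GL_n(q)$ is determined in \cite{FGS}.
\item[{\rm (c)}] The formula in Corollary \ref{c:dim} is proved in \cite{LTT} for sufficiently large $n$, assuming that ${\rm char}\,K$ does not divide $A$ and $\Gamma$ is not one of the $32$ excluded groups. For the $(2,3,7)$ triangle group, our version applies in every characteristic when $n>504$.
\end{itemize}
\end{remk}

The form in which we write our error bound follows work of Burness and Guralnick \cite{BG}, who develop the probabilistic method of \cite{GK} to study generation by a Sylow subgroup $P$ and a conjugate of a given element $x$. They bound the probability of failure by a sum $\Sigma(x)$ of fixed point ratios, indexed by the maximal overgroups of $P$. We will show that the error term in Theorem \ref{t:main} is controlled by a sum of similar shape.

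Let $G = \GL_n(q)$ and let $P$ be the Sylow $p$-subgroup of upper unitriangular matrices. For a partition $\lambda$ of $n$, let $P_\lambda$ be the parabolic overgroup of $P$ with diagonal blocks of sizes $\lambda_1,\lambda_2,\ldots$, so $G/P_\lambda$ is the set of flags of type $\lambda$. Given $x \in G$, there is a polynomial $F_\lambda(x;Y)$ such that $x$ fixes exactly $F_\lambda(x;Q)$ flags of type $\lambda$ in $\F_Q^n$ whenever the extension $\F_Q$ of $\F_q$ contains the eigenvalues of $x$ (see Lemma \ref{l:poly}). We define
\[
\fpr^*(x,G/P_\lambda) = \frac{F_\lambda(x;q)}{|G:P_\lambda|},
\]
which is the usual fixed point ratio if the eigenvalues of $x$ lie in $\F_q$. In Section \ref{s:char} we attach a partition of $n$, called its \emph{type}, to each irreducible character of $G$. The next result allows us to pass from characters to overgroups of $P$.

\begin{theorem}\label{t:dom}
If $\chi \in {\rm Irr}(G)$ has type $\lambda$, then $|\chi(x)| \leqs F_\lambda(x;q)$ for all $x \in G$.
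\end{theorem}

Now let $\bx = (x_1,\ldots,x_r) \in G^r$ with $x_i^{a_i}=1$, and let $N(\bx)$ be the number of homomorphisms $\Gamma \to G$ that map each $\gamma_i$ into $x_i^G$. A classical formula (see \cite[Proposition 3.2]{LS}) gives
\[
N(\bx) = |G|^{2g-1}\prod_{i}|x_i^G|\sum_{\chi \in {\rm Irr}(G)}\frac{\chi(x_1)\cdots\chi(x_r)}{\chi(1)^{2g-2+r}}.
\]
The characters of type $(n)$ are those that factor through the determinant. Their contribution $\iota(\bx)$ to the sum is $q-1$ if $\prod_i \det x_i=1$ and $0$ otherwise. So Theorem \ref{t:dom} yields
\begin{equation}\label{e:frob}
\left|\frac{N(\bx)}{|G|^{2g-1}\prod_i|x_i^G|}-\iota(\bx)\right| \leqs \Sigma(\bx),
\end{equation}
where
\begin{equation}\label{e:sigma}
\Sigma(\bx) = \sum_{\lambda \ne (n)} w(\lambda)\,|G:P_\lambda|^{2-2g}\prod_{i=1}^r\fpr^*(x_i,G/P_\lambda)
\end{equation}
and $w(\lambda)$ is the sum of $(|G:P_\lambda|/\chi(1))^{2g-2+r}$ over the characters $\chi$ of type $\lambda$. Estimating these fixed point ratios leads to the following effective result, in which $J$ is the number of tuples $\bx$ as above with $\prod_i \det x_i=1$.

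\begin{theorem}\label{t:main2}
If $q^{\mu n/2-1} \geqs 4n^r$, then
\[
|\Hom(\Gamma,G)| = (q-1)|G|^{2g-1}J+O\left(n^rq^{(1+\mu)n^2+2-\mu n/2}\right).
\]
\end{theorem}

\begin{remk}
The closest precedents for Theorem \ref{t:dom} are the bounds in \cite{BLST,TT,LTT}, which apply to elements whose centralizer lies in a proper Levi subgroup. The bound in \cite{LTT} includes a factor $((q+1)/(q-1))^{D/2}$, where $D$ is the dimension of the wave front set of $\chi$. For fixed $q$ this behaves like a fixed power of $\chi(1)$, so it is only harmless when $q$ is large. No such factor occurs here, and $x$ is arbitrary. The bound obtained by combining Theorem \ref{t:dom} with Proposition \ref{p:fpr} is an analogue of the Fomin--Lulov bound \cite{FL} for symmetric groups. For a related use of the character table of $G$ to count points on character varieties, see \cite{HLR}.
\end{remk}

All implied constants below depend only on $\Gamma$. We write $(z)_m = \prod_{i=1}^m(1-z^i)$ for $0 \leqs m \leqs \infty$, and we will often use the fact that $(z)_m>1/4$ when $0<z \leqs 1/2$.

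\section{Characters}\label{s:char}

The goal of this section is to prove Theorem \ref{t:dom}. Let $\mathbf{T}$ be the diagonal torus of $\GL_n(\overline{\F}_q)$ and let $F$ be the map that raises matrix entries to the $q$-th power. For $w \in S_n$ we identify the maximal torus of $G$ of type $w$ with $T_w = \{t \in \mathbf{T} : wF(t)=t\}$, and we write $R_w(\theta)$ for the Deligne--Lusztig character attached to $\theta \in {\rm Irr}(T_w)$. For a partition $\lambda$, let $S_\lambda$ be the corresponding Young subgroup, let $\ell(\lambda)$ be the number of parts and put $b(\lambda) = \sum_i(i-1)\lambda_i$.

We need two known results. The first describes the Green functions (see \cite{HS}, or \cite[Sections III.6 and III.7]{Mac}).

\begin{thm}\label{t:green}
For each partition $\pi$ of $m$ there is a graded $\mathbb{C}S_m$-module $E_\pi = \bigoplus_{i \geqs 0} E_\pi^i$ such that, for all $q$, the Green function of $\GL_m(q)$ of type $w$ takes the value $\sum_i q^i\,\tr(w,E_\pi^i)$ on unipotent elements of Jordan type $\pi$. As an ungraded module, $E_\pi$ is the permutation module on $S_m/S_\pi$.
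\end{thm}

The second is Green's description of ${\rm Irr}(G)$ in \cite{Green}, in the form given by Lusztig and Srinivasan \cite{LuS} (also see \cite[Section 15.4]{DM}). Let $\mathcal{P}$ be the set of monic irreducible polynomials in $\F_q[X]$ other than $X$, and let $d_f$ be the degree of $f \in \mathcal{P}$. Consider a map $f \mapsto \lambda(f)$ from $\mathcal{P}$ to partitions with $\sum_f d_f|\lambda(f)|=n$. Let $\mathbf{L}$ be the block diagonal subgroup of $\GL_n(\overline{\F}_q)$ with $d_f$ blocks of size $|\lambda(f)|$ for each $f$. Let $W \leqs S_n$ be its Weyl group and let $w_0 \in S_n$ cyclically permute the blocks belonging to each $f$. Set
\[
M = \bigotimes_f \left(S^{\lambda(f)}\right)^{\otimes d_f},
\]
where $S^\pi$ is the Specht module, with $S^{(m)}$ trivial. This is an irreducible $\mathbb{C}W$-module, on which $w_0$ acts by permuting tensor factors. For $t \in \mathbf{T}$, let $\det_{\mathbf{L}}(t)$ be the tuple of determinants of the blocks of $t$. This tuple is fixed by $w_0F$ if $t \in T_{vw_0}$ for some $v \in W$.

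\begin{thm}\label{t:irr}
The irreducible characters of $G$ are in bijection with the above maps. The character corresponding to $f \mapsto \lambda(f)$ is
\[
\chi = \pm\frac{1}{|W|}\sum_{v \in W}\tr(vw_0,M)\,R_{vw_0}(\theta \circ {\textstyle\det_{\mathbf{L}}})
\]
for a suitable linear character $\theta$ of the group of $w_0F$-fixed tuples. Its degree is
\[
\chi(1) = \prod_{i=1}^n(q^i-1)\prod_f\frac{q^{d_fb(\lambda(f))}}{\prod_h(q^{d_fh}-1)},
\]
where $h$ runs over the hook lengths of $\lambda(f)$.
\end{thm}

We define the \emph{type} of $\chi$ to be the partition $\lambda$ of $n$ formed by the parts of all the $\lambda(f)$, with each part of $\lambda(f)$ repeated $d_f$ times. Put
\[
D(\lambda) = \frac{1}{2}\Big(n^2-\sum_i\lambda_i^2\Big).
\]

\begin{lem}\label{l:count}
There are at most $q^{\ell(\lambda)}$ irreducible characters of type $\lambda$, and each has degree at least $\frac{1}{4}q^{D(\lambda)}$.
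\end{lem}

\begin{proof}
Write $m_i(\pi)$ for the number of parts of $\pi$ equal to $i$. A character of type $\lambda$ is determined by the monic polynomials $\prod_f f^{m_i(\lambda(f))}$ for $i \geqs 1$. These have degrees $m_i(\lambda)$, which gives the first claim.

The hook lengths of $\pi$ sum to $b(\pi)+\sum_i\pi_i(\pi_i+1)/2$. So the degree formula can be written as
\[
\chi(1) = q^{D(\lambda)}(q^{-1})_n\prod_f\prod_h(1-q^{-d_fh})^{-1},
\]
and the second claim follows.
\end{proof}

Fix $x \in G$. For each eigenvalue $\nu \in \overline{\F}_q$ of $x$, let $\pi(\nu)$ be the partition that records the Jordan blocks with eigenvalue $\nu$, and note that $\pi(\nu^q) = \pi(\nu)$. Let $\mathcal{O}$ be the $S_n$-orbit of elements of $\mathbf{T}$ with the same characteristic polynomial as $x$. For $t \in \mathcal{O}$, let $I_\nu(t)$ be the set of positions in which $t$ has entry $\nu$. The stabilizer of $t$ in $S_n$ is $\prod_\nu{\rm Sym}(I_\nu(t))$, and it acts on the graded space $E_t = \bigotimes_\nu E_{\pi(\nu)}$. Inducing to $S_n$, we get a graded module
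\[
E = \bigoplus_{t \in \mathcal{O}}E_t = \bigoplus_{i \geqs 0}E^i,
\]
which depends only on the Jordan form of $x$.

Since $I_{\nu^q}(F(t)) = I_\nu(t)$ and $\pi(\nu^q) = \pi(\nu)$, the spaces $E_t$ and $E_{F(t)}$ are built from the same modules on the same sets of positions. Identifying them defines a graded automorphism $\sigma$ of $E$. It has finite order, commutes with $S_n$ and maps $E_t$ to $E_{F(t)}$.

\begin{lem}\label{l:trace}
For all $w \in S_n$ and $\theta \in {\rm Irr}(T_w)$ we have
\[
R_w(\theta)(x) = \sum_{t \in \mathcal{O} \cap T_w}\theta(t)\sum_i q^i\,\tr(w\sigma,E_t^i).
\]
\end{lem}

\begin{proof}
By the character formula \cite[Theorem 4.2]{DL}, we have $R_w(\theta)(x) = \sum_t \theta(t)Q_t$, where $t$ runs over $\mathcal{O} \cap T_w$. Here $Q_t$ is the Green function of $C_G(t)$ for the torus $T_w$, evaluated at a unipotent element $u \in C_G(t)$ such that $tu$ is conjugate to $x$.

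Each Frobenius orbit of eigenvalues, with representative $\nu$ and length $d$, gives a direct factor $\GL_{|\pi(\nu)|}(q^d)$ of $C_G(t)$. The torus $T_w$ meets this factor in a torus whose type is the restriction of $w^d$ to $I_\nu(t)$. So by Theorem \ref{t:green}, $Q_t$ is the product over these orbits of
\[
\sum_i q^{di}\,\tr(w^d,E_{\pi(\nu)}^i).
\]
On the other hand, $w\sigma$ preserves $E_t$ and cyclically permutes the $d$ tensor factors belonging to each orbit, with $(w\sigma)^d$ acting on these factors as $w^d$. Hence $\sum_i q^i\,\tr(w\sigma,E_t^i)$ is given by the same product.
\end{proof}

We can now identify the polynomials mentioned in the introduction. Set
\[
F_\lambda(x;Y) = \sum_i \dim (E^i)^{S_\lambda}\,Y^i.
\]

\begin{lem}\label{l:poly}
The following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $\F_Q$ is an extension of $\F_q$ containing the eigenvalues of $x$, then $x$ fixes exactly $F_\lambda(x;Q)$ flags of type $\lambda$ in $\F_Q^n$.
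\item[{\rm (ii)}] The coefficients of $F_\lambda(x;Y)$ are non-negative and their sum is at most $n^{n-\lambda_1}$.
\end{itemize}
\end{lem}

\begin{proof}
The permutation character of $\GL_n(Q)$ on flags of type $\lambda$ is $|S_\lambda|^{-1}\sum_{w \in S_\lambda}R_w(1)$, by \cite[Proposition 12.13]{DM} and the transitivity of induction. Now apply Lemma \ref{l:trace} in $\GL_n(Q)$, where the module $E$ is unchanged and $\sigma=1$. This gives (i).

For (ii), Theorem \ref{t:green} shows that $E$ is a transitive permutation module for $S_n$. Therefore $\dim E^{S_\lambda} \leqs |S_n:S_\lambda| \leqs n!/\lambda_1! \leqs n^{n-\lambda_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dom}]
Express $\chi$ as in Theorem \ref{t:irr}. Let $\Theta$ be the operator on $E$ that acts on $E_t$ as the scalar $\theta(\det_{\mathbf{L}}(t))$ if $\det_{\mathbf{L}}(t)$ is fixed by $w_0F$, and as the identity otherwise. Then $\Theta$ commutes with $W$. For $v \in W$, the operator $vw_0\sigma$ permutes the summands $E_t$ and fixes precisely those with $t \in T_{vw_0}$. So Lemma \ref{l:trace} gives
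\[
R_{vw_0}(\theta \circ {\textstyle\det_{\mathbf{L}}})(x) = \sum_i q^i\,\tr(v\Theta w_0\sigma,E^i).
\]
Writing $\Pi = |W|^{-1}\sum_{v \in W}v \otimes v$ and $\tau = w_0 \otimes \Theta w_0\sigma$, we obtain
\[
\chi(x) = \pm\sum_i q^i\,\tr(\Pi\tau,M \otimes E^i).
\]

Choose an inner product on $M$ invariant under $\langle W,w_0\rangle$, and one on $E$ invariant under $\langle S_n,\sigma\rangle$ for which the spaces $E_t^i$ are pairwise orthogonal. Then $\tau$ is unitary and $\Pi$ is the orthogonal projection onto the $W$-fixed vectors. As $M$ is self-dual, it follows that
\[
|\tr(\Pi\tau,M \otimes E^i)| \leqs \dim(M \otimes E^i)^W = \dim\Hom_W(M,E^i).
\]
Finally, each $S^\pi$ has a nonzero vector fixed by $S_\pi$, so $M$ has a nonzero vector fixed by a subgroup of $W$ that is $S_n$-conjugate to $S_\lambda$. Since $M$ is irreducible, we deduce that $\dim\Hom_W(M,E^i) \leqs \dim(E^i)^{S_\lambda}$. Summing over $i$ completes the argument.
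\end{proof}

\section{Fixed point ratios}\label{s:fpr}

We now estimate $\Sigma(\bx)$ and prove Theorem \ref{t:main2}. Let $a \in \{a_1,\ldots,a_r\}$ and write $a = a'k$, where $k$ is the $p$-part of $a$. Suppose $x \in G$ and $x^a=1$. Then the eigenvalues of $x$ are $a'$-th roots of unity and its Jordan blocks have size at most $k$. For $\nu^{a'}=1$ and $1 \leqs j \leqs k$, let $s_{\nu,j}(x)$ be the number of blocks with eigenvalue $\nu$ and size at least $j$. These $a$ integers sum to $n$ and they determine the class of $x$. The centralizer algebra of $x$ has dimension $c(x) = \sum s_{\nu,j}(x)^2$, so
\begin{equation}\label{e:delta}
\delta(x) := c(x)-\frac{n^2}{a} = \sum_{\nu,j}\left(s_{\nu,j}(x)-\frac{n}{a}\right)^2 \geqs 0.
\end{equation}
For a tuple $\bx$ we set $\Delta(\bx) = \sum_i\delta(x_i)$, where $\delta(x_i)$ is defined with respect to $a_i$.

If $m_{f,j}$ is the multiplicity of $f^j$ as an elementary divisor of $x$, then
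\begin{equation}\label{e:cent}
|C_G(x)| = q^{c(x)}\prod_{f}\prod_{j=1}^k(q^{-d_f})_{m_{f,j}}
\end{equation}
by \cite[Section IV.2]{Mac}, where $f$ runs over the irreducible factors of $X^{a'}-1$. This product has at most $a$ factors, so
\begin{equation}\label{e:class}
|x^G| \leqs 4^aq^{(1-1/a)n^2-\delta(x)}.
\end{equation}
We will also use the estimate
\begin{equation}\label{e:gauss}
\sum_{s \in \Z^a}q^{-\frac{1}{2}\sum_j(s_j-n/a)^2} = O(1),
\end{equation}
which is uniform in $n$ and $q$.

\begin{prop}\label{p:fpr}
If $x^a=1$, then $F_\lambda(x;q) \leqs n^{n-\lambda_1}q^{D(\lambda)/a+\delta(x)/2}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:poly}(ii), it is enough to bound the degree of $F_\lambda(x;Y)$. Let $\F_Q$ be as in Lemma \ref{l:poly}(i). Sort the flags of type $\lambda$ fixed by $x$ according to the Jordan forms of the maps $y_1,y_2,\ldots$ that $x$ induces on the successive quotients. The number of possibilities is bounded independently of $Q$.

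A unipotent map of type $\pi$ has $O(Q^{b(\pi)-b(\pi_1)-b(\pi_2)})$ invariant subspaces of type $\pi_1$ and cotype $\pi_2$ as $Q \to \infty$, by Hall's theorem \cite[Section II.4]{Mac}. In addition, its centralizer algebra has dimension $2b(\pi)+|\pi|$. Applying this repeatedly on each generalized eigenspace, we see that the number of fixed flags with given Jordan forms grows with exponent at most $\frac{1}{2}(c(x)-\sum_i c(y_i))$.

Now $y_i^a=1$, so \eqref{e:delta} in dimension $\lambda_i$ gives $c(y_i) \geqs \lambda_i^2/a$. Hence the degree of $F_\lambda(x;Y)$ is at most
\[
\frac{1}{2}\Big(c(x)-\frac{1}{a}\sum_i\lambda_i^2\Big) = \frac{D(\lambda)}{a}+\frac{\delta(x)}{2}. \qedhere
\]
\end{proof}

\begin{prop}\label{p:sigma}
Set $\rho = 2n^rq^{1-\mu n/2}$. Then
\[
\Sigma(\bx) \leqs 4^{2g-2+r}q^{1+\Delta(\bx)/2}\sum_{j=1}^{n-1}\rho^j.
\]
\end{prop}

\begin{proof}
Let $\lambda \ne (n)$ and put $j = n-\lambda_1$. Since $2g-2+r>0$, Lemma \ref{l:count} and Proposition \ref{p:fpr} show that the term indexed by $\lambda$ in \eqref{e:sigma} is at most
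\[
q^{\ell(\lambda)}\left(4q^{-D(\lambda)}\right)^{2g-2+r}\prod_{i}F_\lambda(x_i;q) \leqs 4^{2g-2+r}n^{rj}q^{\ell(\lambda)-\mu D(\lambda)+\Delta(\bx)/2}.
\]
Here $\ell(\lambda) \leqs j+1$, and $D(\lambda) \geqs jn/2$ because $\sum_i\lambda_i^2 \leqs \lambda_1n$. Each value of $j$ arises from at most $2^j$ partitions, so the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
The hypothesis says that $\rho \leqs 1/2$, so Proposition \ref{p:sigma} gives
\[
\Sigma(\bx) = O\left(n^rq^{2-\mu n/2+\Delta(\bx)/2}\right).
\]
By \eqref{e:class} we have
\begin{equation}\label{e:size}
|G|^{2g-1}\prod_i|x_i^G| = O\left(q^{(1+\mu)n^2-\Delta(\bx)}\right).
\end{equation}
Therefore \eqref{e:frob} yields
\[
N(\bx) = \iota(\bx)|G|^{2g-1}\prod_i|x_i^G|+O\left(n^rq^{(1+\mu)n^2+2-\mu n/2-\Delta(\bx)/2}\right).
\]
Now sum over all tuples of conjugacy classes and apply \eqref{e:gauss}.
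\end{proof}

\section{Modular forms}\label{s:mod}

To finish the proof of Theorem \ref{t:main}, we must evaluate the main term in Theorem \ref{t:main2}. For integers $k \geqs 1$ and $l$, define
\[
B_k(\mathbf{m}) = \sum_{i,j=1}^{k-1}\Big(\min(i,j)-\frac{ij}{k}\Big)m_im_j, \qquad
\Psi_{k,l}(z) = \frac{1}{(z)_\infty}\sum_{\mathbf{m}}\frac{z^{B_k(\mathbf{m})}}{(z)_{m_1}\cdots(z)_{m_{k-1}}},
\]
where the second sum is over the vectors $\mathbf{m} \in \Z_{\geqs 0}^{k-1}$ with $\sum_j jm_j \equiv l \pmod{k}$. In particular, $\Psi_{1,l}(z) = 1/(z)_\infty$. We regard these as functions on the upper half plane by setting $z = e^{2\pi i\tau}$, so $z = 1/q$ corresponds to $\tau = i\log q/2\pi$.

\begin{thm}[\cite{LP,KP}]\label{t:string}
The function $z^{-k/(8(k+2))}\Psi_{k,l}(z)$ is a modular form of weight $-\frac{1}{2}$.
\end{thm}

To be precise, the character formula of Lepowsky and Primc \cite{LP} identifies this function with a normalized string function of the level $k$ vacuum module for $A_1^{(1)}$, and Kac and Peterson \cite{KP} prove that string functions are modular. For $k=1$ it is just $1/\eta$, and this is the only case needed when $q$ is prime to $A$.

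Write $a_i = a_i'k_i$ and let $\mathcal{F}_i$ be the set of monic irreducible factors of $X^{a_i'}-1$ over $\F_q$. Let $\omega_f$ be the product of the roots of $f$. Define $\Lambda_n$ to be the set of integer vectors $(n_{i,f})$, indexed by $1 \leqs i \leqs r$ and $f \in \mathcal{F}_i$, such that
\[
\sum_{f \in \mathcal{F}_i}d_fn_{i,f} = n \;\text{ for all } i, \qquad \prod_{i,f}\omega_f^{n_{i,f}}=1.
\]
Then $\Lambda_0$ is a lattice of rank $\sum_i(|\mathcal{F}_i|-1)$. The set $\Lambda_n$ contains the vector supported on the factors $X-1$, so it is a coset of $\Lambda_0$. Set
\begin{equation}\label{e:phi}
\Phi_{q,n}(z) = (z)_\infty^{2g-1+r}\sum_{(n_{i,f}) \in \Lambda_n}\;\prod_{i,f}z^{d_f(n_{i,f}-n/a_i')^2/k_i}\,\Psi_{k_i,n_{i,f}}(z^{d_f})
\end{equation}
and $f_{q,n} = z^e\Phi_{q,n}(z)$, with $e$ as in Theorem \ref{t:main}.

\begin{prop}\label{p:mod}
The function $f_{q,n}$ is a modular form of weight $g-\frac{1}{2}$ with integer Fourier coefficients. For given $\Gamma$, it depends only on $q \bmod A$ and $n \bmod 2A$, and the same is true of $e$.
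\end{prop}

\begin{proof}
Integrality is visible in \eqref{e:phi}. Split $\Lambda_n$ into finitely many cosets of $A\Lambda_0$. Since $\Psi_{k,l}$ depends only on $l \bmod k$, the factors $\Psi$ are constant on each coset. The vectors $(n_{i,f}-n/a_i')$ lie in $\Lambda_0 \otimes \mathbb{Q}$, so the remaining sum is the theta series of a positive definite rational quadratic form on a rational translate of $A\Lambda_0$. This is a modular form of weight $\frac{1}{2}\sum_i(|\mathcal{F}_i|-1)$ (see \cite[Section 2]{Shi}).

Next, $z^{1/24}(z)_\infty = \eta$ and $\sum_{f \in \mathcal{F}_i}d_fk_i = a_i$. So $z^e$ is exactly the power of $z$ that turns each $(z)_\infty$ in the leading factor into $\eta$, and each $\Psi$ into the form in Theorem \ref{t:string} evaluated at $d_f\tau$. Thus $f_{q,n}$ is a finite sum of modular forms of weight
\[
\frac{2g-1+r}{2}+\sum_i\frac{|\mathcal{F}_i|-1}{2}-\sum_i\frac{|\mathcal{F}_i|}{2} = g-\frac{1}{2}.
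\]

The residue $q \bmod A$ determines $\gcd(q,A)$, and hence the $k_i$, the $a_i'$ and $e$. Identify the roots of unity in $\overline{\F}_q$ with a subgroup of $\mathbb{Q}/\Z$. Then $\mathcal{F}_i$ becomes the set of orbits of multiplication by $q$ on $\frac{1}{a_i'}\Z/\Z$, with $d_f$ the length and $\omega_f$ the sum of an orbit. These data depend only on $q \bmod A$.

Finally, $2A/a_i'$ is an even multiple of $k_i$ and $\prod_{f \in \mathcal{F}_i}\omega_f = \pm 1$. So the translation $n_{i,f} \mapsto n_{i,f}+2A/a_i'$ is a bijection $\Lambda_n \to \Lambda_{n+2A}$ that preserves every term in \eqref{e:phi}.
\end{proof}

\begin{prop}\label{p:J}
For all sufficiently large $n$ we have $\Phi_{q,n}(1/q) \geqs q^{-O(1)}$ and
\[
|G|^{2g-1}J = \left(1+O(q^{-n/3A})\right)\Phi_{q,n}(1/q)\,q^{(1+\mu)n^2}.
\]
\end{prop}

\begin{proof}
Put $z=1/q$. Suppose $x^a=1$, define the $m_{f,j}$ as in \eqref{e:cent}, and set $n_f = \sum_j jm_{f,j}$ and $\mathbf{m}_f = (m_{f,1},\ldots,m_{f,k-1})$. Then $\det x = \prod_f\omega_f^{n_f}$, and $s_{\nu,j}(x) = \sum_{l \geqs j}m_{f,l}$ for each root $\nu$ of $f$. We have
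\[
\sum_{j=1}^k\Big(\sum_{l \geqs j}m_{f,l}\Big)^2 = \sum_{j,l=1}^k\min(j,l)\,m_{f,j}m_{f,l} = \frac{n_f^2}{k}+B_k(\mathbf{m}_f).
\]
Since $\sum_f d_f = a'$ and $\sum_f d_fn_f=n$, this implies that
\[
\delta(x) = \sum_f d_f\Big(\frac{(n_f-n/a')^2}{k}+B_k(\mathbf{m}_f)\Big).
\]

Let $\mathcal{U}$ be the set of families of integers $(m_{i,f,j})$, with $f \in \mathcal{F}_i$ and $1 \leqs j \leqs k_i$, such that $m_{i,f,j} \geqs 0$ for $j<k_i$ and the vector with entries $n_{i,f} = \sum_j jm_{i,f,j}$ lies in $\Lambda_n$. Define $s_{\nu,j}$ and $\Delta$ on $\mathcal{U}$ by the formulae above. The tuples of classes counted by $J$ correspond to the subset $\mathcal{U}^+$ on which every $m_{i,f,k_i}$ is also non-negative. By \eqref{e:cent},
\begin{equation}\label{e:finite}
\frac{|G|^{2g-1}J}{q^{(1+\mu)n^2}} = (z)_n^{2g-1+r}\sum_{\mathcal{U}^+}\frac{z^{\Delta}}{\prod_{i,f,j}(z^{d_f})_{m_{i,f,j}}}.
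\end{equation}
We obtain $\Phi_{q,n}(z)$ from the right hand side by summing over all of $\mathcal{U}$ and replacing the subscripts $n$ and $m_{i,f,k_i}$ by $\infty$.

In both sums, each term lies between $z^\Delta$ and $O(z^\Delta)$. A member of $\mathcal{U}$ is determined by its numbers $s_{\nu,j}$, so \eqref{e:gauss} shows that the terms with $\Delta>n$ contribute $O(q^{-n/2})$. If $\Delta \leqs n$, then \eqref{e:delta} gives $m_{i,f,k_i} \geqs n/a_i-\sqrt{n} \geqs n/2A$ for large $n$. Such a family lies in $\mathcal{U}^+$, and its two terms differ by a factor $1+O(q^{-n/2A})$.

It remains to bound the sums from below. Let $x_i$ act as the direct sum of an even number of copies of the regular representation of the cyclic group of order $a_i$ and a trivial representation of dimension less than $2a_i$. Then $\det x_i=1$ for all $i$ and $\Delta(\bx) = O(1)$. So $\Phi_{q,n}(z) \geqs q^{-O(1)}$, and the proposition follows.
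\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By construction, $c_{q,n} = (q-1)\Phi_{q,n}(1/q)>0$. If $n$ is large in terms of $\Gamma$, then the hypothesis of Theorem \ref{t:main2} holds for every $q$. By Proposition \ref{p:J}, the ratio of the error term in that theorem to its main term is at most $n^rq^{-\mu n/2+O(1)}$. We conclude by Propositions \ref{p:mod} and \ref{p:J}, taking $\epsilon = \frac{1}{3}\min(\mu,1/A)$.
\end{proof}

\begin{ex}\label{e:hurwitz}
Let $\Gamma$ be the $(2,3,7)$ triangle group and let $q=2$. The determinant condition is vacuous, and the polynomials in $\mathcal{F}_1$, $\mathcal{F}_2$ and $\mathcal{F}_3$ have degrees $(1)$, $(1,2)$ and $(1,3,3)$. We get $|\Hom(\Gamma,\GL_n(2))| \sim c_{2,n}2^{43n^2/42}$, where $c_{2,n}$ is the value at $z=1/2$ of
\[
\frac{1}{(z)_\infty(z^2)_\infty(z^3)_\infty^2}\sum_{\substack{m \geqs 0 \\ m \equiv n \,(2)}}\frac{z^{m^2/2}}{(z)_m}\sum_{u \in \Z-\frac{n}{3}}z^{6u^2}\sum_{u,v \in \Z-\frac{n}{7}}z^{12u^2+18uv+12v^2}.
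\]
\end{ex}

\section{Applications}\label{s:app}

\subsection{Representation varieties}

Let $K$ be an algebraically closed field of characteristic $p>0$. Define $\Delta_0$ to be the minimum of $\Delta(\bx)$ over the tuples in $\GL_n(K)$ with $x_i^{a_i}=1$ and $\prod_i\det x_i=1$.

\begin{lem}\label{l:min}
We have $\Delta_0 = 1-\kappa+\sum_i a_i\{n/a_i\}\{-n/a_i\}$.
\end{lem}

\begin{proof}
Suppose $x^a=1$ and write $n = at+s$ with $0 \leqs s<a$. By \eqref{e:delta}, we have $\delta(x) \geqs a\{n/a\}\{-n/a\}$. Equality holds if and only if the module defined by $x$ is the sum of $t$ copies of $K[X]/(X^a-1)$ and one copy of $K[X]/(h)$, where $h$ is a divisor of $X^a-1$ of degree $s$. Call such elements \emph{balanced}.

If $s=0$, then a balanced element has determinant $(-1)^{(a-1)t}$. If $s>0$, then every $a'$-th root of unity is the determinant of a balanced element. Indeed, $X^a-1 = \prod_{j=0}^{a-1}(X-\zeta^j)$ for a primitive $a'$-th root of unity $\zeta$, and the sums of the $s$-subsets of $\{0,\ldots,a-1\}$ cover $s(a-s)+1 \geqs a$ consecutive integers. It follows that if $\kappa=1$, then the $x_i$ can all be chosen to be balanced.

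Now assume $\kappa=-1$. If $x_i$ is balanced for each even $a_i$, then these determinants have product $-1$, while the remaining ones have odd order. So some $x_i$ with $a_i$ even is not balanced, and then $\delta(x_i) \geqs 2$ by \eqref{e:delta}. To attain this bound, start with a balanced element, shorten one Jordan block with eigenvalue $1$ by one, and add a block of size $1$ with eigenvalue $-1$. This changes the sign of the determinant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
The scheme $\Hom(\Gamma,\GL_n)$ is of finite type over $\Z$, so its dimension in characteristic $0$ agrees with its dimension in almost every positive characteristic. We may therefore assume that ${\rm char}\,K=p>0$.

Fix $n$ and let $q = p^m \to \infty$ through sufficiently divisible values of $m$, so that in particular $q \equiv 1 \pmod{a_i'}$ for all $i$. By \eqref{e:finite}, the main term in Theorem \ref{t:main2} is asymptotic to a positive multiple of $q^{(1+\mu)n^2+1-\Delta_0}$. Lemma \ref{l:min} gives $\Delta_0 \leqs 2+\sum_i a_i/4$, so our assumption on $n$ implies that $2-\mu n/2<1-\Delta_0$. Hence Theorem \ref{t:main2} applies for large $q$ and its error term is of smaller order. By the Lang--Weil estimate, the dimension is $(1+\mu)n^2+1-\Delta_0$.
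\end{proof}

\subsection{Irreducible representations}

The image of a reducible homomorphism lies in a conjugate of a maximal parabolic overgroup of $P$, and we will bound the number of such homomorphisms by summing over these overgroups. We identify $\Hom(\Gamma,\GL_m(q))$ with the set $\mathcal{H}_m$ of $\Gamma$-module structures on $\F_q^m$. For $V \in \mathcal{H}_m$, let $\Delta(V)$ be the value of $\Delta$ on the images of the $\gamma_i$. We may assume that $n$ is large.

\begin{lem}\label{l:weight}
For $1 \leqs m \leqs n$ we have $\sum_{V \in \mathcal{H}_m}q^{\Delta(V)/2} \leqs q^{(1+\mu)m^2+O(\log n)}$.
\end{lem}

\begin{proof}
Apply Proposition \ref{p:sigma} in dimension $m$. We have $\rho \leqs 1/2$ unless $m = O(1)$, so in every case $\Sigma(\bx) \leqs q^{\Delta(\bx)/2+O(1)}$. By \eqref{e:frob} and \eqref{e:size}, it follows that $N(\bx)q^{\Delta(\bx)/2} \leqs q^{(1+\mu)m^2+O(1)}$. The lemma follows because there are at most $n^{O(1)}$ tuples of classes.
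\end{proof}

The next result is a version of Weil's cocycle count \cite{Weil} in which $p$ may divide the $a_i$.

\begin{lem}\label{l:ext}
Let $U \in \mathcal{H}_m$ and $U' \in \mathcal{H}_{n-m}$. The number of block upper triangular $V \in \mathcal{H}_n$ with submodule $U$ and quotient $U'$ is at most
\[
q^{(1+\mu)m(n-m)+\sqrt{\Delta(U)\Delta(U')}}\,|\Hom_\Gamma(U,U')|.
\]
\end{lem}

\begin{proof}
The number in question is $|Z^1(\Gamma,H)|$, where $H = \Hom_{\F_q}(U',U)$. Let $H_i$ be the kernel of $1+\gamma_i+\cdots+\gamma_i^{a_i-1}$ on $H$. Then $Z^1(\Gamma,H)$ is the kernel of the linear map
\[
\partial: H^{2g} \oplus H_1 \oplus \cdots \oplus H_r \to H
\]
given by the Fox derivatives of the long relator.

We claim that any functional $\xi$ on $H$ vanishing on the image of $\partial$ is $\Gamma$-invariant. Read the relator from left to right, assuming that $\xi$ is fixed by the generators in all earlier factors. A factor $\alpha\beta\alpha^{-1}\beta^{-1}$ has derivatives $1-\alpha\beta\alpha^{-1}$ and $\alpha-\alpha\beta\alpha^{-1}\beta^{-1}$. So $\xi$ is fixed by $\beta' = \alpha\beta\alpha^{-1}$ and by $\beta'\alpha^{-1}\beta'^{-1}$, and hence by $\alpha$ and $\beta$. For a factor $\gamma_i$, we use the inclusion $(\gamma_i-1)H \subseteq H_i$. This proves the claim, so the cokernel of $\partial$ has order at most $|\Hom_\Gamma(U,U')|$.

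Next we find the codimension of $H_i$ in $H$, which is
\[
\dim\Hom_R(U',U)-\dim{\rm Ext}^1_R(U',U),
\]
where $R$ is the group algebra of $\langle\gamma_i\rangle$. Extend scalars to $\overline{\F}_q$ and put $k=k_i$. A pair of Jordan blocks with distinct eigenvalues contributes $0$. Blocks of sizes $l$ and $l'$ with the same eigenvalue contribute
\[
\min(l,l')-\min(l,l',k-l,k-l') = \max(l+l'-k,0).
\]
So if $\gamma_i$ acts as $y$ on $U$ and as $y'$ on $U'$, then the codimension is
\[
\sum_{\nu,j}s_{\nu,j}(y)\,s_{\nu,k+1-j}(y') \geqs \frac{m(n-m)}{a_i}-\sqrt{\delta(y)\delta(y')},
\]
by \eqref{e:delta} and the Cauchy--Schwarz inequality. Summing over $i$ and applying the same inequality once more, we obtain the required bound on $|\ker\partial|$.
\end{proof}

\begin{prop}\label{p:red}
The number of $V \in \mathcal{H}_n$ that are not absolutely irreducible is at most
\[
q^{(1+\mu)n^2-\min(\mu,1)n+O(\log n)}.
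\]
\end{prop}

\begin{proof}
First suppose $V$ is irreducible, but not absolutely irreducible. Then the image of $\Gamma$ lies in a conjugate of $\GL_{n/d}(q^d)$ for some prime divisor $d$ of $n$. By applying Lemma \ref{l:weight} over $\F_{q^d}$, we see that there are at most $q^{(1+\mu/2)n^2+O(n\log n)}$ such modules, which is acceptable.

If $V$ is reducible, then $V$ or its dual has an irreducible submodule of dimension $m \leqs n/2$. At the cost of a factor $2$, we only need to count the modules with such a submodule. There are fewer than $4q^{m(n-m)}$ subspaces of dimension $m$, and we note that
\begin{equation}\label{e:exp}
(2+\mu)m(n-m)+(1+\mu)\left(m^2+(n-m)^2\right) = (1+\mu)n^2-\mu m(n-m).
\end{equation}

Set $m_0 = \lceil 4/\mu \rceil$ and assume $m \geqs m_0$. An irreducible module $U$ is cyclic, so $|\Hom_\Gamma(U,U')| \leqs q^n$. In addition, $\sqrt{\Delta(U)\Delta(U')} \leqs (\Delta(U)+\Delta(U'))/2$. By Lemmas \ref{l:weight} and \ref{l:ext}, together with \eqref{e:exp}, the contribution from this value of $m$ is at most
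\[
q^{(1+\mu)n^2-\mu m(n-m)+n+O(\log n)} \leqs q^{(1+\mu)n^2-n+O(\log n)}.
\]

To handle $m<m_0$ we use an iteration. Let $s(V)$ be the number of irreducible submodules of $V$ of dimension less than $m_0$. For $0 \leqs \theta \leqs 1/2$, define
\[
T_\theta(n) = q^{-(1+\mu)n^2}\sum_{V \in \mathcal{H}_n}s(V)\,q^{\theta\Delta(V)}.
\]
It suffices to show that $T_0(n) \leqs q^{-\mu n+O(\log n)}$. Since $s(V) \leqs q^{m_0n}$, Lemma \ref{l:weight} gives the crude bound
\begin{equation}\label{e:crude}
T_{1/2}(n) \leqs q^{m_0n+O(\log n)}.
\end{equation}

Put $L = \lceil m_0/\mu \rceil+1$ and $\epsilon' = 1/(2L)$. Suppose $V$ has a submodule $U$ of dimension $m<m_0$, with quotient $U'$. Then $\Delta(U) = O(1)$, and the numbers $s_{\nu,j}$ for $V$ and $U'$ differ by at most $m$. So $\Delta(V) \leqs \Delta(U')+O(\sqrt{\Delta(U')}+1)$ and thus
\[
\theta\Delta(V)+\sqrt{\Delta(U)\Delta(U')} \leqs (\theta+\epsilon')\Delta(U')+O(1).
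\]
Moreover, a nonzero homomorphism from an irreducible module is injective. Hence for each fixed $U'$,
\[
\sum_{U}|\Hom_\Gamma(U,U')| \leqs q^{O(1)}(1+s(U')),
\]
where $U$ runs over the irreducible members of $\mathcal{H}_m$. Combining these estimates with Lemmas \ref{l:weight} and \ref{l:ext} and with \eqref{e:exp}, we obtain
\[
T_\theta(n) \leqs q^{-\mu n+O(\log n)}\sum_{1 \leqs m<m_0}\left(1+T_{\theta+\epsilon'}(n-m)\right)
\]
whenever $\theta+\epsilon' \leqs 1/2$. Apply this $L$ times, starting from $\theta=0$, and then use \eqref{e:crude}. The dimension drops by $O(1)$ in total and $L\mu-m_0 \geqs \mu$, so $T_0(n) \leqs q^{-\mu n+O(\log n)}$ as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:irr}]
Since $c_{q,n} \geqs q^{-O(1)}$, Theorem \ref{t:main} and Proposition \ref{p:red} show that the number of absolutely irreducible members of $\mathcal{H}_n$ is $(1+O(q^{-\epsilon n}))c_{q,n}q^{(1+\mu)n^2}$. Each isomorphism class has $|G|/(q-1)$ members, and
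\[
|G| = (1+O(q^{-n}))\,q^{n^2+1/24}\,\eta(i\log q/2\pi).
\]
Dividing gives the stated formula.
\end{proof}

\end{document}
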